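\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}_{\mathbb{C}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\para}[1]{\par\vspace{0.5cm}\noindent\textbf{(#1)}}
\newcommand{\state}[1]{\par\vspace{0.2cm}\noindent\textbf{#1.}}
\newcommand{\pf}{\par\vspace{0.2cm}\noindent\textsl{Proof.} }

\begin{document}

\title{\textbf{The strong monodromy conjecture for the smallest poles
of the motivic zeta function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an arbitrary hypersurface $f=0$ in a smooth complex variety of
dimension $d$, and a point on it of multiplicity $m$. We prove that every
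pole of the local motivic zeta function which is smaller than both
$-(d-2)/2$ and $-d/m$ is a root of the Bernstein--Sato polynomial. If the
Hessian has corank at least $6$, this holds for all poles smaller than
$-(d-2)/2$. The result takes multiplicities into account and is valid over
the localized Grothendieck ring, without completion. We show that these
poles come from simple singularities hidden in a weighted resolution
of~$f$.
\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} We work over $\C$. Write $\LL$ for the class of
$\A^1$ in the Grothendieck ring of varieties, and $\M$ for the ring
obtained by inverting $\LL$.

Fix a smooth irreducible variety $X$ of dimension $d\geq2$ and a
non-constant regular function $f$ on $X$, with zero set $V$. For a
constructible subset $S\subset V$, let $\mathcal X_{n,S}$ be the set of
$n$-jets on $X$ with origin in $S$ along which $f$ has order $n$. The
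motivic zeta function of $f$ along $S$ is
\[
Z_S(t):=\sum_{n\geq1}[\mathcal X_{n,S}]\,t^n\in\M[[t]].
\]
This is the normalization of \cite{SVV}. For $S=\{a\}$ we write $Z_a(t)$.
Denef and Loeser \cite{DL2} showed that $Z_S(t)$ is rational, with
denominators $1-\LL^{dN-\nu}t^N$, where $N,\nu\in\Z_{>0}$. One thinks of
$t$ as $\LL^{-d-s}$, so that such a factor stands for a candidate pole
$s=-\nu/N$.

\para{1.2} The Bernstein--Sato polynomial $b_a(s)$ of $f$ at $a\in V$ is
the monic polynomial of least degree with $b_a(s)f^s=Pf^{s+1}$ for some
$P\in\mathcal D_{X,a}[s]$. It is divisible by $s+1$. Let $b_S$ be the least
common multiple of the $b_a$ with $a\in S$. The strong monodromy conjecture
asserts that $Z_S(t)$ can be written with only those factors in the
denominator for which $b_S(-\nu/N)=0$.

The case of plane curves goes back to Loeser \cite{Lo}. Among the special
classes treated since then are hyperplane arrangements \cite{DY} and certain
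homogeneous polynomials in three variables \cite{BV}. For arbitrary $f$ in
arbitrary dimension, Nicaise and Xu \cite{NX} settled the poles of order
$d$, and Esterov \cite{Es} those of order $d-1$. Budur, Shi and Zuo
\cite{BSZ} proved that the divisors on the log canonical model give roots
of $b_V$. These roots all lie in $[-1,0)$.

\para{1.3} We study the other end of the set of poles. Segers and Veys
\cite{SV} determined the smallest poles of topological zeta functions in
low dimension. Segers \cite{Se} found the lower bound $-d/2$ in the
$p$-adic and topological settings. Segers, Van Proeyen and Veys \cite{SVV}
proved this bound for the motivic zeta function, over a quotient of a
subring of $\M$. Above $-(d-1)/2$ there is no restriction on the values
that occur: by \cite{LSV}, every rational number in $[-(d-1)/2,0)$ is a
pole for some $f$. Our aim is to relate the small poles of a given $f$ to
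its Bernstein--Sato polynomial.

\para{1.4} Let $\theta$ be a real number. We call a series in $\M[[t]]$
\textsl{$\theta$-good} (for $S$) if it is a finite sum of terms
\[
\frac{c\,t^j}{\prod_i(1-\LL^{dN_i-\nu_i}t^{N_i})},\qquad c\in\M,
\]
for each of which $\prod_{\nu_i/N_i>\theta}(s+\nu_i/N_i)$ divides $b_S(s)$.
To say that $Z_S(t)$ is $\theta$-good is to say that the strong monodromy
conjecture holds, with multiplicities, for the poles smaller than $-\theta$.

Given weights $w=(w_i)$ for the variables, the \textsl{$w$-order} of a
power series is the smallest weight of a monomial occurring in it. We put
$|w|=\sum w_i$.

\state{Theorem} \textsl{(a) Let $a\in V$. Suppose that $f$ has $w$-order at
least $1$ in some formal coordinates at $a$, where $w\in\Q_{>0}^d$. Then
$Z_a(t)$ is $\theta$-good for}
\[
\theta=\max\Big\{|w|,\ \frac{d-2}{2}\Big\}.
\]
\textsl{(b) There is a finite set $\Sigma\subset V$ such that
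$Z_{V\setminus\Sigma}(t)$ is $\frac{d-2}{2}$-good.}

\vspace{0.2cm}

The singularities need not be isolated, and $f$ need not be reduced. At a
point of multiplicity $m$ we can take all weights equal to $1/m$, so that
$|w|=d/m$. If $a$ is singular and the Hessian has corank $c$, we can give
$d-c$ coordinates the weight $1/2$ and the others the weight $1/3$. Then
$|w|=d/2-c/6$. This gives the following.

\state{Corollary} \textsl{Let $a$ be a singular point of $f=0$. Suppose that
the Hessian at $a$ has corank at least $6$, or that $d\geq4$ and the
multiplicity at $a$ is at least $4$. Then the strong monodromy conjecture
holds for all poles of $Z_a(t)$ smaller than $-(d-2)/2$.}

\vspace{0.2cm}

For example, when $d=4$ and the multiplicity is at least $4$, all poles
smaller than $-1$ are covered. We do not prove the full conjecture: the
theorem says nothing about the poles in $[-\theta,0)$.

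\para{1.5} In Section 2, we compute $Z_S(t)$ by weighted substitutions in
spaces of twisted arcs. Such arcs were used for quotient singularities in
\cite{DL3}, and weighted blow-ups were used to remove candidate poles in
\cite{LMVV}. Each new ratio $\nu/N$ is a weighted average of earlier ratios
and of the sum $|w|$ of the weights.

In Section 3, we choose the weights. They are those of Abramovich, Temkin
and W{\l}odarczyk \cite{ATW} and McQuillan \cite{Mc}, used in the
logarithmic manner of Quek \cite{Qu}. We prove the local statement that we
need. We then show that $|w|$ exceeds $(d-2)/2$ only at simple
singularities and at Whitney umbrellas. The umbrellas can be removed with
other weights.

In Section 4, we prove that a certain twisted volume form attached to a
deformation of a simple singularity is never exact. In Section 5, we deduce
that each ratio larger than $\theta$ gives a root of $b_S$, and we prove the
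theorem. The principle that a non-exact residue gives a root is due to
Malgrange \cite{Ma} and Loeser \cite{Lo}. Section 6 treats the topological
zeta function and contains an example.

\section{The motivic zeta function of a chart}

\noindent\textbf{(2.1)} Fix $S$. Let $r\geq0$ and $T=\mathbb G_m^r$. A
\textsl{chart} of rank $r$ consists of the following data.
\begin{itemize}
\item[(i)] A smooth irreducible affine $T$-variety $\Spec A$, and a
$T$-stable locally closed subset $W$ whose points have finite stabilizers.
\item[(ii)] A ring $R=A[[y_1,\dots,y_q,v_1,\dots,v_r]]$ with
$\dim A+q=d$. The torus acts on each $y_i$ by a character, and on $v_i$ by
the $i$th standard character.
\item[(iii)] A $T$-invariant morphism $\pi$ from $\Spec R$ to an affine open
subset of $X$ carrying a volume form $\omega$, with $\pi(W)\subset S$ and
\[
\pi^*f=v^Ng,\qquad \pi^*\omega\equiv v^{\nu}\,\Omega
\quad\text{modulo }dv_1,\dots,dv_r .
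\]
Here $N,\nu\in\Z_{>0}^r$, the series $g_0:=g|_{v=0}$ is non-zero, and
$\Omega$ generates the module of continuous $d$-forms of $R$ over
$\C[[v]]$.
\end{itemize}
The numbers $\nu_i/N_i$ are the \textsl{ratios} of the chart. By
\textsl{coordinates} we mean $d$ semi-invariants of $R$ whose differentials
over $\C[[v]]$ form a basis. The corresponding partial derivatives send
semi-invariants to semi-invariants. To \textsl{shrink} a chart is to invert
a semi-invariant of $A$. The ring $A[[y]]$ injects into each of its
completed local rings, so $g_0$ is non-zero in all of them.

A chart is \textsl{tight} if $W=\Spec A$ and $W$ has semi-invariant \'etale
coordinates. In that case $\dim W\geq r$. In any chart, a $T$-stable
irreducible subvariety of $W$ has a dense open subset $W_1$ which, after
shrinking, is cut out by a part $z_1,\dots,z_j$ of a system of
semi-invariant \'etale coordinates on $\Spec A$. Completion along $W_1$
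gives a tight chart with ring $\mathcal O(W_1)[[z_1,\dots,z_j,y,v]]$. By
noetherian induction, every finite partition of $W$ into $T$-stable
constructible sets can be refined to a finite partition into such pieces.
We call this a \textsl{decomposition} of the chart.

\para{2.2} Let $k\in\Q_{>0}^r$. An \textsl{arc of type $k$} is a continuous
homomorphism $\gamma$ from $R$ to some ring $\C[[u^{1/m}]]$, with origin in
$W$, which sends $v_i$ to $u^{k_i}$ and each semi-invariant of character
$\chi$ into $u^{\langle\chi,k\rangle}\C((u))$. The origin of $\gamma$ lies
in the fixed locus $W^k$ of $\exp(2\pi ik)\in T$. This locus is empty
outside finitely many classes of $k$ modulo $\Z^r$.

Suppose that the chart has coordinates $\xi_1,\dots,\xi_d$, with characters
$\chi_i$. Let $c_i\in(0,1]$ be congruent to $\langle\chi_i,k\rangle$ modulo
$\Z$. An arc of type $k$ is then the same as a point $o\in W^k$ together
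with $d$ arbitrary series
\[
\gamma(\xi_i)-\xi_i(o)\in u^{c_i}\C[[u]].
\]
Omitting the powers of $u$ with exponent larger than $n$, we get the variety
$W^k\times\A^{dn}$. Let $\mathcal Y_{k,n}$ be its constructible subset
defined by $\ord\gamma(\pi^*f)=n$. The \textsl{zeta function of the chart}
is
\[
\sum_{n\geq1}\sum_k\,[\mathcal Y_{k,n}]\,
\LL^{-dn-\sum c_i}\,\LL^{-\langle\nu,k\rangle}\,(\LL^dt)^n .
\]
Thus we use the measure for which $u^c\C[[u]]$ has volume $\LL^{-c}$, with
the density $\LL^{-\langle\nu,k\rangle}$. The inner sum is finite because
$\langle N,k\rangle\leq n$. If $W^k\neq\emptyset$, the exponent of $\LL$ is
an integer, because $\pi^*\omega$ is invariant.

The truncations are intrinsic, and the $c_i$ are determined by the action of
$\exp(2\pi ik)$ on the tangent space at $o$. So the definition does not
depend on the coordinates, and it is additive under decompositions. This
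defines the zeta function of an arbitrary chart. In rank $0$ we recover
ordinary arcs. Hence $\LL^{-d}Z_S(t)$ is a finite sum of zeta functions of
charts of rank $0$.

\para{2.3} A chart is \textsl{resolved} if $g_0$ and $dg_0$ have no common
zero on $W$.

\state{Lemma} \textsl{The zeta function of a resolved chart is a polynomial
over $\M$ divided by
$(1-\LL^{d-1}t)\prod_{i=1}^r(1-\LL^{dN_i-\nu_i}t^{N_i})$.}

\pf After a decomposition, the chart is tight and $g$ is either a unit or
the coordinate $\xi_1$. In the first case, the zeta function is
\[
\sum_k\,[W^k]\,\LL^{-\sum c_i-\langle\nu,k\rangle}
(\LL^dt)^{\langle N,k\rangle}.
\]
In the second case, each term has the additional factor
$\sum_{j\geq0}(1-\LL^{-1})\LL^{-j}(\LL^dt)^{c_1+j}$. Both $W^k$ and the
$c_i$ depend only on $k$ modulo $\Z^r$, so it remains to sum geometric
series. $\qquad\Box$

\para{2.4} We now describe the basic operation. Take a tight chart. Let
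$x_1,\dots,x_l$, with $l\geq1$, be some of the variables $y_i$, and denote
the others by $y''$. Give $x_i$ a weight $w_i\in\Q_{>0}$, and give $y''$ and
$A$ the weight $0$. Assume that $g_0$ has $w$-order $1$. Write
\[
g=\sum_{I,J}g_{IJ}\,x^Iv^J,\qquad g_{IJ}\in A[[y'']].
\]
For each non-zero $g_{IJ}$, consider the linear form
\[
\ell_{IJ}(k,\lambda)=\langle J,k\rangle+(\langle w,I\rangle-1)\lambda .
\]
Let $C\subset\mathbb R_{\geq0}^{r+1}$ be the cone on which all these forms
are non-negative. Only the finitely many $I$ with $\langle w,I\rangle<1$
matter, so $C$ is rational polyhedral by Dickson's lemma. For those $I$ we
have $J\neq0$. Hence for $k\in\Q_{>0}^r$, the supremum $\lambda(k)$ of the
$\lambda$ with $(k,\lambda)\in C$ lies in $(0,\infty]$.

Triangulate $C$ without adding rays. Let $\sigma$ be a relatively open cone
of the triangulation which is contained in $\mathbb R_{>0}^{r+1}$. Either
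$\lambda=\lambda(k)$ everywhere on $\sigma$, or $\lambda<\lambda(k)$
everywhere on $\sigma$. We call $\sigma$ \textsl{upper} in the first case
and \textsl{inner} in the second. Choose integral generators
$(k^{(j)},\lambda^{(j)})$, $1\leq j\leq r'$, of $\sigma$ such that all
$w_i\lambda^{(j)}$ are integers. Substitute
\[
v_i=\prod_j(v_j')^{k_i^{(j)}},\qquad x_i=m_i\,x_i',\qquad\text{where }
m_i=\prod_j(v_j')^{w_i\lambda^{(j)}} .
\]
This maps $R$ to $R'=A[x'][[y'',v']]$. The first formula defines a
homomorphism from $T'=\mathbb G_m^{r'}$ to $T$, and the second prescribes
the action of $T'$ on the $x'_i$. Put $W'=W\times\A^l$ if $\sigma$ is upper,
and $W'=W\times(\A^l\setminus\{0\})$ if $\sigma$ is inner. Define $g'\in R'$
by $g=g'\prod_j(v'_j)^{\lambda^{(j)}}$, and put
\begin{equation}\label{data}
N_j'=\langle N,k^{(j)}\rangle+\lambda^{(j)},\qquad
\nu_j'=\langle\nu,k^{(j)}\rangle+|w|\lambda^{(j)} .
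\end{equation}
We call the collection of these data, for all $\sigma$, the
\textsl{subdivision} with weights $w$.

\state{Proposition} \textsl{(a) For each $\sigma$ we obtain a chart. Its
ratios are weighted averages of $|w|$ and the ratios of the original
chart.}

\noindent\textsl{(b) If $\sigma$ is inner, then $g_0'$ is the part of weight
$1$ of $g_0$, written in the variables $x'$. If $\sigma$ is upper, then
$g_0'$ is this part plus a non-zero sum of terms of weight less than $1$.}

\noindent\textsl{(c) The zeta function of the original chart is the sum of
those of the new charts.}

\pf We have $g_0'=\sum g_{IJ}(x')^I$, where the sum is over the pairs
$(I,J)$ for which $\ell_{IJ}$ vanishes on $\sigma$. These are the pairs with
$\langle w,I\rangle=1$ and $J=0$, together with at least one pair with
$\langle w,I\rangle<1$ when $\sigma$ is upper. For fixed $I$, the $g_{IJ}$
are semi-invariants with distinct characters, so they cannot cancel. This
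proves (b).

A one-parameter subgroup of $T'$ is given by a vector $(k,\lambda)$ in the
span of $\sigma$. If it fixes a point of $W'$, it fixes a point of $W$, so
$k=0$. If $\sigma$ is upper, this forces $\lambda=0$. If $\sigma$ is inner,
the subgroup acts on $x_i'$ with weight $-w_i\lambda$, and $x'\neq0$ forces
$\lambda=0$. So the stabilizers are finite. The remaining assertions of (a)
follow from the substitution and from (\ref{data}).

To an arc $\gamma$ of type $k$ with $\gamma(g)\neq0$ we attach
\[
\lambda=\min\{\lambda(k),\ \ord\gamma(x_1)/w_1,\dots,\ord\gamma(x_l)/w_l\}.
\]
This number is finite, because $\lambda(k)=\infty$ implies
$g\in(x_1,\dots,x_l)$. The point $(k,\lambda)$ lies in a unique $\sigma$;
write it as $\sum_jk'_j(k^{(j)},\lambda^{(j)})$. The rule
$\gamma(x_i)=u^{w_i\lambda}\gamma'(x_i')$ is a bijection between the arcs
with this value of $(k,\lambda)$ and the arcs $\gamma'$ of type $k'$ in the
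new chart with $\gamma'(g')\neq0$. It only shifts the coefficients of the
series $\gamma(x_i)$. So the measure of a cylinder of arcs $\gamma$ is
$\LL^{-|w|\lambda}$ times that of the corresponding cylinder of arcs
$\gamma'$. Since
$\langle\nu',k'\rangle=\langle\nu,k\rangle+|w|\lambda$, we obtain (c).
$\qquad\Box$

\section{The choice of the weights}

\noindent\textbf{(3.1)} Let $o\in W$ be a closed point at which $g_0$
vanishes. A sequence $w_1\geq\dots\geq w_d\geq0$ is \textsl{admissible} at
$o$ if $g_0$ has $w$-order at least $1$ in some formal coordinates of
$R/(v)$ at $o$. We compare such sequences lexicographically.

A \textsl{frame} with weights $w_1\geq\dots\geq w_l>0$ is a part
$x_1,\dots,x_l$ of a system of coordinates with the following property.
Each $x_j$ can be written as $D_1\cdots D_mg$, where $D_a$ is a continuous
derivation of $R$ over $\C[[v]]$ which kills $x_1,\dots,x_{i_a-1}$, for
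indices $i_a\leq j$ satisfying
\[
w_{i_1}+\dots+w_{i_m}=1-w_j .
\]
We complete the sequence of weights by zeros.

\state{Lemma} \textsl{Suppose that there is a frame with weights $w$, and
let $w'$ be admissible at $o$. Then $w'\geq w$. If $w'=w$, then
$x_1,\dots,x_l$ vanish at $o$, and $g_0$ has $w$-order at least $1$ with
respect to them.}

\pf Suppose that $w'\leq w$, and take formal coordinates $\xi$ in which
$g_0$ has $w'$-order at least $1$. Let $j\leq l$, and assume by induction
that $\xi_i=x_i$ and $w_i'=w_i$ for $i<j$. Then $w_j'\leq w_j$.

For $i\leq j$, a derivation which kills $x_1,\dots,x_{i-1}$ lowers the
$w'$-order by at most $w_i'\leq w_i$. So $x_j$ has $w'$-order at least
$w_j$. In particular, it vanishes at $o$. Its linear part involves some
$\xi_a$ with $a\geq j$. Hence $w_a'\geq w_j\geq w'_j\geq w'_a$, and these
numbers are equal. Replacing $\xi_a$ by $x_j$ therefore does not change the
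$w'$-order. After reordering, this completes the induction step. Finally
$w'_{l+1}\leq w_{l+1}=0$ if $l<d$, so $w'=w$. $\qquad\Box$

\para{3.2} \textbf{Lemma.} \textsl{After shrinking a tight chart around $o$,
there is a frame whose weights are rational and admissible at $o$.}

\pf We start with any coordinates $\xi$, and we expand $g_0$ in the
$\xi_i-\xi_i(o)$. Suppose that $\xi_i=x_i$ and $w_i$ have been constructed
for $i<j$. Suppose also that $g_0$ has order at least $1$ when the remaining
coordinates get the weight $w_{j-1}$, where $w_0=1$. Let $w_j\geq0$ be the
least common weight for the remaining coordinates for which this is still
true. We stop if $w_j=0$ or if no coordinates remain.

If $w_j>0$, then $g_0$ contains a monomial of weight exactly $1$ which
involves some $\xi_a$ with $a\geq j$. Let $I$ be the exponent of this
monomial, with the $a$th entry lowered by one. Put $x_j=\partial_\xi^Ig$.
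This is a semi-invariant of the form required in a frame. Modulo $v$, it has
order at least $w_j$, and its linear part involves $\xi_a$. After shrinking,
we can therefore replace $\xi_a$ by $x_j$ without changing the order.
$\qquad\Box$

\vspace{0.2cm}

By (3.1), these weights form the smallest admissible sequence at $o$. We
denote it by $\inv(o)$. Its first entry is the inverse of the multiplicity
of $g_0$, and by minimality the order of $g_0$ is exactly $1$. Given
$w_1,\dots,w_{j-1}$, a non-zero $w_j$ has the form
$(1-\sum_{i<j}I_iw_i)/m$ with $I_i\in\Z_{\geq0}$ and $m\in\Z_{>0}$. There
are finitely many possible numerators. Consequently, there is no infinite
strictly increasing sequence of values of $\inv$, and we can use descending
induction on $\inv$.

\para{3.3} \textbf{Proposition.} \textsl{(a) Every chart has a decomposition
into resolved charts and tight charts of the following kind: $g_0$ vanishes
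on $W$, the function $\inv$ has a constant value $w$ with $w_1\leq1/2$, and,
for a suitable choice of the variables $y$, some of them form a frame with
weights $w$ for which $g_0$ has $w$-order $1$.}

\noindent\textsl{(b) Subdivide such a tight chart with the weights $w$. Then
$\inv>w$ at every zero of $g_0'$ on $W'$, in each of the new charts.}

\pf (a) We may start with a tight chart. By (3.1) and (3.2), we have
$\inv\geq\inv(o)$ near $o$. So the sets $\{\inv\geq w\}$ are open in the
zero locus of $g_0$ on $W$. By noetherianity there is no infinite
decreasing sequence of values, so $\inv$ takes finitely many values. It is
$T$-invariant. After a decomposition we may thus assume that it is
constant. If $w_1=1$, the chart is resolved.

Otherwise, take a frame on a dense open subset of $W$. By (3.1), the $x_j$
vanish at all points of this subset. Their differentials are independent,
so after shrinking they can be taken as some of the variables $y$. The
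statement on the order of $g_0$ also follows from (3.1). We treat the rest
of $W$ by noetherian induction.

(b) Let $D$ be a derivation which kills $x_1,\dots,x_{i-1}$. Since $m_j$
divides $m_i$ for $j\geq i$, the derivation $m_iD$ extends to $R'$, where it
kills $x_1',\dots,x_{i-1}'$. The identity $x_j=D_1\cdots D_mg$ becomes
\[
x_j'=(m_{i_1}D_1)\cdots(m_{i_m}D_m)\,g' .
\]
So $x'$ is a frame with weights $w$, and $\inv\geq w$. If equality holds at
some point, then by (3.1) $x'$ vanishes there and $g_0'$ has $w$-order at
least $1$. The first conclusion is impossible for an inner cone. The second
is impossible for an upper cone, by (2.4)(b). $\qquad\Box$

\para{3.4} In (3.3)(a), at most $d-\dim W$ weights are non-zero, and all of
them are at most $1/2$. Therefore
\begin{equation}\label{flat}
|w|\leq\frac{d-2}{2}\qquad\text{if }\dim W\geq2 .
\end{equation}
We now consider such a chart with $\dim W=1$. Its rank is $0$ or $1$.

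If the rank is $1$, then $W$ is a single orbit. So $A=\C[z,z^{-1}]$, where
$T$ acts on $z$ with some weight $m>0$. Put
\[
F=g|_{z=1}\in\C[[y_1,\dots,y_{d-1},v]],\qquad F_0=F|_{v=0}.
\]
These series are semi-invariant under the stabilizer $\Gamma=\mu_m$. Setting
$z=1$ identifies the semi-invariants of $R$ of a given character with the
series in $y$ and $v$ on which $\Gamma$ acts by this character. Hence every
$\Gamma$-equivariant change of the variables $y$ lifts to the chart. Near
$z=1$, the function $g_0$ is a unit times $F_0$ in rescaled variables.

If the rank is $0$, we put $F_0=g\in A[[y]]$ and $\Gamma=1$, and we allow
ourselves to shrink~$W$.

\state{Lemma} \textsl{After an equivariant change of the variables $y$, we
are in one of the following cases.}
\begin{itemize}
\item[(i)] \textsl{$F_0$ is a simple singularity. It is the sum of a
weighted homogeneous polynomial $p$ of weight $1$, which has a simple
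singularity, and terms of higher weight.}
\item[(ii)] \textsl{$F_0=y_1^2y_2+Q(y_3,\dots,y_{d-1})$, where $Q$ is a
non-degenerate quadratic form.}
\item[(iii)] \textsl{$F_0$ is not simple, and $|w|\leq(d-2)/2$.}
\end{itemize}

\pf We follow the usual classification \cite{AGV}. It removes, order by
order, the terms in the Jacobian ideal of a leading part, by substitutions
$y\mapsto y-\xi(y)$. By averaging, the vector fields $\xi$ can be chosen
$\Gamma$-invariant. In rank $0$, we only have to invert finitely many
elements of $A$, which come from the leading parts.

First we get $F_0=Q+F_1$, where $Q$ is non-degenerate in $d-1-c$ variables
and $F_1$ has order at least $3$ in the other $c$ variables. All entries of
$w$ are at most $1/2$, and the weights $1/2$ on the variables of $Q$ and
$1/3$ on those of $F_1$ are admissible. So $w$ starts with exactly $d-1-c$
entries $1/2$. These are followed by at most $c$ non-zero entries, which we
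call the tail. They are at most $1/3$, and the first one equals $1/3$ if the
cubic part of $F_1$ is non-zero.

If $c\geq3$, then $|w|\leq(d-1-c)/2+c/3\leq(d-2)/2$, and we are in case
(iii). If $c\leq1$, we have a singularity $A_k$, unless $c=1$ and $F_1=0$.
In that case the tail is empty, and we are in case (iii).

Let $c=2$, and consider the cubic part of $F_1$. If it is zero, the entries
of the tail are at most $1/4$, and we are in case (iii). If it has three
distinct factors, we have $D_4$. If it is $y_1^2y_2$, we reduce to
$F_1=y_1^2y_2+P(y_2)$. This is a singularity $D_k$ if $P\neq0$, and it is
case (ii) if $P=0$. If the cubic part is a multiple of $y_1^3$, we reduce
the higher terms to $y_1P_1(y_2)+P_2(y_2)$. We obtain $E_6$, $E_7$ or $E_8$,
unless $\ord P_1\geq4$ and $\ord P_2\geq6$. Then the tail is $(1/3,w')$ with
$w'\leq1/6$, and we are in case (iii). $\qquad\Box$

\section{Deformations of simple singularities}

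\noindent\textbf{(4.1)} Put $e=d-1$. Let $p\in\C[y_1,\dots,y_e]$ be weighted
homogeneous of weight $1$ with a simple singularity. We call the sum
$\alpha$ of the weights of the variables its \textsl{exponent}. We give
$dy_i$ the weight of $y_i$, so that $dy=dy_1\wedge\dots\wedge dy_e$ has
weight $\alpha$. Let $\varphi_1,\dots,\varphi_\mu$ be monomials which form a
basis of the Jacobian algebra of $p$. We use the following standard facts;
see \cite{AGV} and \cite{Ma}.
\begin{itemize}
\item[(S1)] We have $\alpha=(e-1)/2+1/h$, where $h\geq2$ is the Coxeter
number. The weights of the forms $\varphi_j\,dy$ lie in
$[\alpha,e-\alpha]$. In particular, they are smaller than $(e+1)/2$, and the
$\varphi_j$ have weight less than $1$.
\item[(S2)] The critical points of a small deformation of $p$ are simple,
with Coxeter numbers at most $h$. So their exponents are at least $\alpha$.
\item[(S3)] The Bernstein--Sato polynomial of $p$ is divisible by
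$(s+1)(s+\alpha)$.
\end{itemize}
By faithful flatness, Bernstein--Sato polynomials can be computed with
operators whose coefficients are formal power series.

Consider a polynomial
\[
G=p+\sum_jc_j\varphi_j,\qquad (c_j)\in\C^\mu\setminus\{0\}.
\]
Its Jacobian algebra $\C[y]/J_G$ also has the basis $\varphi_j$. Let $E$ be
the Euler vector field of $p$. Then $G-E(G)$ is a non-trivial linear
combination of the $\varphi_j$. Hence
\begin{equation}\label{notin}
G\notin J_G .
\end{equation}
A weighted rescaling makes the $c_j$ arbitrarily small, so (S2) applies to
all critical points of $G$. At each singular point of $G=0$, the function
$G$ lies locally in $J_G$. By (\ref{notin}), there is thus a critical point
outside $G=0$. So \textsl{the singular points of $G=0$ are simple, with
exponents at least $\alpha$ and Milnor numbers smaller than $\mu$.}

\para{4.2} Denote by $\Omega^i$ the polynomial $i$-forms on $\A^e$.

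\state{Proposition} \textsl{Let $(e-1)/2<\beta<\alpha$. There is no
$\eta\in\Omega^{e-1}[1/G]$ such that $G^{-\beta}dy=d(G^{-\beta}\eta)$.}

\pf Suppose that there is one. Then there exist $n\geq1$ and
$\eta\in\Omega^{e-1}$ with $G^{-\beta}dy=d(G^{-\delta}\eta)$, where
$\delta=\beta+n-1$. This means that
\begin{equation}\label{exact}
G\,d\eta-\delta\,dG\wedge\eta=G^n\,dy .
\end{equation}
Choose $n$ minimal. We will use that the Koszul complex of a function with
isolated critical points is exact in degrees less than $e$.

\vspace{0.2cm}

We first show that $n=1$. Suppose that $n\geq2$, and put
$\rho=(d\eta-G^{n-1}dy)/\delta$. Then $dG\wedge\eta=G\rho$. We claim that
$\rho\in dG\wedge\Omega^{e-1}$. This can be checked in the completed local
rings at the critical points of $G$, and it is clear where $G\neq0$.

At a singular point of $G=0$, choose formal coordinates in which $G$ is
weighted homogeneous of weight $1$, with Euler vector field $E'$. Then
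$dG\wedge\iota_{E'}\rho=G\rho$, so
$\eta=\iota_{E'}\rho+dG\wedge\zeta$ for some $\zeta$. Modulo multiples of
$dG$, we get $d\eta\equiv L_{E'}\rho$, and hence
\[
(L_{E'}-\delta)\rho\equiv G^{n-1}dy\equiv0 .
\]
By (S1), the eigenvalues of the Lie derivative $L_{E'}$ on the $e$-forms
modulo multiples of $dG$ are smaller than $(e+1)/2$. But
$\delta\geq\beta+1>(e+1)/2$. This proves the claim.

Write $\rho=dG\wedge\eta_1$. Then $\eta=G\eta_1+dG\wedge\zeta$ for a
polynomial form $\zeta$. So $G^{-\delta}\eta$ differs by an exact form from
\[
G^{1-\delta}\Big(\eta_1+\frac{d\zeta}{\delta-1}\Big).
\]
This contradicts the minimality of $n$.

\vspace{0.2cm}

To treat $n=1$, we use the Brieskorn lattice \cite{Br}. Let $\hbar$ be a
variable of weight $1$, let $D=\hbar\,d-dG\wedge$, and put
\[
H=\Omega^e[\hbar]\,/\,D\,\Omega^{e-1}[\hbar].
\]
The weights define an increasing filtration on $H$. The leading part of $D$
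is $D_0=\hbar\,d-dp\wedge$. Modulo $\hbar$, the graded complex
$(\Omega^\bullet[\hbar],D_0)$ is the Koszul complex of $p$. By the long
exact sequence for multiplication by $\hbar$ and the graded Nakayama lemma,
it is exact in degrees less than $e$, and $\hbar$ is injective on its top
cohomology. The exactness in degree $e-1$ implies that this top cohomology
is $\operatorname{gr}H$.

The operator $M=G+\hbar^2\partial_\hbar$ satisfies $MD=D(M+\hbar)$, so it
acts on $H$. If $\rho\in\Omega^e$ is homogeneous of weight $\sigma$, then in
$\operatorname{gr}H$ we have
\[
p\rho=dp\wedge\iota_E\rho=\hbar\,d\iota_E\rho=\sigma\hbar\rho .
\]
It follows that $M$ induces $\sigma\hbar$ on the whole part of weight
$\sigma$ of $\operatorname{gr}H$.

Equation (\ref{exact}) with $n=1$ reads
\[
(M-\beta\hbar)[d\eta]=M[dy].
\]
All weights occurring in $H$ are at least $\alpha$, hence larger than
$\beta$. So $M-\beta\hbar$ raises the weight of every non-zero element by
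exactly $1$. The right hand side has weight $\alpha+1$. Therefore $[d\eta]$
has weight $\alpha$, that is, $[d\eta]=c[dy]$ with $c\in\C$. We obtain
$(c-1)M[dy]=c\beta\hbar[dy]$. Since $\hbar[dy]\neq0$ and $\beta\neq0$, we
have $c\neq1$. So $[G\,dy]\in\hbar H$, which means that $G\in J_G$. This
contradicts (\ref{notin}). $\qquad\Box$

\section{The smallest poles and the Bernstein--Sato polynomial}

\noindent\textbf{(5.1)} In this section, we fix $\theta\geq(d-2)/2$. We call
a chart good if its zeta function is $\theta$-good.

Consider a tight chart of rank $1$ with $\dim W=1$ for which $F_0$ is a
simple singularity. We use the variables of (3.4)(i). Let $w_1,\dots,w_e$
now denote the weights of $p$, with sum $\alpha$. The $\varphi_j$ form a
basis of the Jacobian algebra of $F_0$. By successive substitutions
$y\mapsto y-v^i\xi(y)$, which are $\Gamma$-equivariant after averaging, we
arrive at
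\[
F=F_0(y)+\sum_j\psi_j(v)\varphi_j(y),\qquad\psi_j\in v\,\C[[v]].
\]
We subdivide with the weights $w$. The cone $C$ is spanned by $(1,0)$ and a
second vector $(k,\lambda)$, scaled as in (2.4). The ratio of the second ray
is
\[
\beta=\frac{\nu'}{N'}=\frac{k\nu+\alpha\lambda}{kN+\lambda}.
\]
There is one inner cone. Its chart is resolved, because $p$ has no critical
point outside the origin. If all $\psi_j$ are zero, then $k=0$, so
$\beta=\alpha$ and there is no upper cone. Otherwise $k>0$, and the second
ray is the only upper cone. In its chart, $g_0'|_{z=1}$ is a polynomial $G$
as in (4.1).

\state{Proposition} \textsl{(a) If all $\psi_j$ are zero, then
$(s+1)(s+\alpha)$ divides $b_S(s)$.}

\noindent\textsl{(b) If some $\psi_j$ is non-zero and
$(d-2)/2<\beta<\alpha$, then $b_S(-\beta)=0$.}

\pf The orbit $W$ maps to a point $a\in S$. Take \'etale coordinates at $a$,
with partial derivatives $\partial_i$. We may assume that $\omega$ is their
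volume form. Take an equation $b_a(s)f^s=Pf^{s+1}$.

The form $\pi^*\omega$ is killed by contraction with the vector field
$v\partial_v+mz\partial_z+\sum\chi_iy_i\partial_{y_i}$ which generates the
action of $T$. So its coefficient of $dv\wedge dy$ is $-mz/v$ times its
coefficient of $dz\wedge dy$. On the slice $z=1$ we therefore have
\begin{equation}\label{slice}
f=v^NF,\qquad\omega=(\text{unit})\cdot v^{\nu-1}\,dv\wedge dy .
\end{equation}

(a) By (\ref{slice}), the $\partial_i$ extend to derivations of
$\C[[y,v]][1/v]$. So the functional equation holds for $v^NF_0(y)$, with
coefficients in this ring. The operator $\partial_v$ acts on
$(v^NF_0)^{s+1}$ as multiplication by $N(s+1)/v$. Dividing by $v^{Ns}$, we
get $b_a(s)F_0^s=P'F_0^{s+1}$, where $P'$ involves only derivatives with
respect to $y$. Now take the coefficient of $v^0$. We see that $b_a$ is a
multiple of the Bernstein--Sato polynomial of $F_0$. Since $F_0$ is formally
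equivalent to $p$, we conclude by (S3).

(b) Write $P=P_0+\sum\partial_iP_i$ with $P_0\in\mathcal O_{X,a}[s]$.
Multiply the functional equation by $\omega$ and put $s=-\beta$. We obtain
\begin{equation}\label{bern}
\big(b_a(-\beta)-P_0(-\beta)f\big)\,f^{-\beta}\omega=d(f^{-\beta}\eta)
\end{equation}
for a $(d-1)$-form $\eta$ with poles only along $f=0$.

Pull this back to the slice, and substitute $u^k$ for $v$ and
$u^{w_i\lambda}y_i$ for $y_i$. All exponents are positive, so (\ref{slice})
becomes
\[
f=u^{N'}\,(G+u(\cdots)),\qquad
\omega=(c+u(\cdots))\,u^{\nu'-1}du\wedge dy .
\]
Here $c$ is a non-zero constant, and the dots are elements of $\C[y][[u]]$.
Over the ring $\C[y,1/G]((u))$, the binomial series gives
$f^{-\beta}=u^{-\nu'}G^{-\beta}(1+u(\cdots))$. So the coefficient of $du/u$
on the left of (\ref{bern}) is $c\,b_a(-\beta)\,G^{-\beta}dy$.

A derivative with respect to $u$ has no term in $u^{-1}$. So the coefficient
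of $du/u$ on the right is $d(G^{-\beta}\eta')$ for some
$\eta'\in\Omega^{e-1}[1/G]$. By (4.2), we must have $b_a(-\beta)=0$.
$\qquad\Box$

\para{5.2} \textbf{Proposition.} \textsl{Consider a chart as in (5.1), with
ratio $\rho=\nu/N$. Suppose that $\rho\leq\theta$, or that $\rho<\alpha$ and
$b_S(-\rho)=0$. Then the chart is good.}

\pf We use induction on the Milnor number of $F_0$, and we subdivide as in
(5.1). By (S1), we have $\alpha\leq(d-1)/2$. So a number strictly between
$\theta$ and $\alpha$ is never equal to $1$.

Suppose that all $\psi_j$ are zero. By (2.3), the denominator of the zeta
function has three factors, with ratios $\rho$, $\alpha$ and $1$. If
$\rho>\theta$, then $-\rho$ is a root of $b_S$ different from $-\alpha$ and
$-1$. So the chart is good by (5.1)(a).

Suppose that some $\psi_j$ is non-zero. Then $\beta$ is an average of $\rho$
and $\alpha$ with positive coefficients. If $\rho\geq\alpha$, the hypothesis
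gives $\beta\leq\rho\leq\theta$. If $\rho<\alpha$, we have
$\rho<\beta<\alpha$. By (5.1)(b), we obtain in both cases that
\begin{equation}\label{hyp}
\beta\leq\theta,\qquad\text{or}\qquad\beta<\alpha\ \text{ and }\
b_S(-\beta)=0 .
\end{equation}
Moreover, those of the numbers $\rho$, $\beta$ and $1$ which exceed $\theta$
are distinct, and their negatives are roots of $b_S$. By (2.3), the inner
chart is good, and so is the resolved part of the upper chart.

The rest of the upper chart consists of the finitely many orbits through the
singular points of $G=0$ in the slice $z=1$. Each of them gives a tight
chart of rank $1$ with ratio $\beta$. Its series $F_0$ is, up to a unit and
a change of variables, the germ of $G$ at such a point. Indeed, both are
restrictions of $g_0'$ to slices transversal to the orbit. By (4.1), this
singularity is simple, with a smaller Milnor number and with exponent at
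least $\alpha$. By (\ref{hyp}), the induction hypothesis applies to it.
$\qquad\Box$

\para{5.3} \textbf{Proposition.} \textsl{A chart of rank at least $1$ whose
ratios are all at most $\theta$ is good.}

\pf Resolved charts are good by (2.3). By (3.3)(a), we may assume that the
chart is tight and that $\inv$ has a constant value $w$ with $w_1\leq1/2$.
We use descending induction on $w$.

If $|w|\leq\theta$, we subdivide with the weights $w$. The new ratios are at
most $\theta$ by (2.4)(a), and $\inv$ increases by (3.3)(b). So we are done
by induction.

If $|w|>\theta$, then $\dim W=1$ by (\ref{flat}), and the rank is $1$. We
are in case (i) or (ii) of (3.4). Case (i) is covered by (5.2).

In case (ii), we do not use the weights $w$. The Jacobian ideal of $F_0$ is
$(y_1^2,y_1y_2,y_3,\dots,y_e)$. The substitutions of (5.1) therefore lead to
\[
F=y_1^2y_2+Q+\psi(v)y_1+B(y_2,v),\qquad\psi(0)=0,\quad B(y_2,0)=0 .
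\]
We subdivide with the weight $1/2$ on each of the $d-2$ variables
$y_1,y_3,\dots,y_e$. The sum of these weights is $(d-2)/2$, so the new
ratios are at most $\theta$. The variable $y_2$ vanishes on $W'$.

In the inner chart, the function is $y_1^2y_2+Q$. It has no critical point
with $(y_1,y_3,\dots,y_e)\neq0$, so this chart is resolved. If there is an
upper chart, it has rank $1$, and its function on the slice $z=1$ is
\[
y_1^2y_2+Q+cy_1+P(y_2),\qquad(c,P)\neq(0,0).
\]
This has a critical point on $y_2=0$ only if $c=0$, and then $P\neq0$. The
singular points of its zero set on $y_2=0$ are as follows. There are none if
$P(0)\neq0$. There are two points of type $A_1$ if $\ord P=1$, one of type
$A_3$ if $\ord P=2$, and one of type $D_{k+1}$ if $\ord P=k\geq3$. So the
upper chart decomposes into resolved charts and charts covered by (5.2).
$\qquad\Box$

\para{5.4} \textsl{Proof of Theorem 1.4.} (a) After decreasing the weights
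proportionally, we may assume that $f$ has $w$-order exactly $1$. The series
$\LL^{-d}Z_a(t)$ is the zeta function of the chart of rank $0$ with ring
$\widehat{\mathcal O}_{X,a}$. Its subdivision with the weights $w$ is a
single chart of rank $1$, with ratio $|w|\leq\theta$. This chart is good by
(5.3).

(b) Put $\theta=(d-2)/2$. Write $\LL^{-d}Z_V(t)$ as a sum of zeta functions
of charts of rank $0$, and decompose these as in (3.3)(a). Shrink the
non-resolved pieces with $\dim W=1$ as required in (3.4). Let $\Sigma$
consist of the points removed in this way and of the pieces of dimension
$0$, and put $S=V\setminus\Sigma$.

The resolved pieces are good. On a piece with $|w|\leq\theta$, we subdivide
with the weights $w$ and apply (5.3). In case (ii) of (3.4), we do the same
with the weights used for that case in the proof of (5.3).

There remains case (i). Subdivision with the weights of $p$ gives one
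resolved chart, with ratio $\alpha$. Simple singularities have no moduli, so
at each point of $W$ the function $f$ is formally equivalent to $p$, seen as
a function of $d$ variables. By (S3), the product $(s+1)(s+\alpha)$ divides
$b_S(s)$. So this piece is good by (2.3). $\qquad\Box$

\vspace{0.2cm}

\noindent\textsl{Remark.} In each term of the expression that we obtained,
the ratios larger than $\theta$ are distinct, except that $1$ can occur
twice when $d=3$. So the poles smaller than $-\theta$ and different from
$-1$ are simple.

\section{The topological zeta function}

\noindent\textbf{(6.1)} Let $Z_{\mathrm{top},S}(s)\in\Q(s)$ be the
topological zeta function of $f$ along $S$ \cite{DL1}. Its formula in terms
of an embedded resolution shows that it is obtained from $Z_S(t)$ as
follows. Apply the Hodge--Deligne polynomial, and give both of its variables
the value $\exp(\varepsilon/2)$. Then $\LL$ becomes $\exp(\varepsilon)$. Put
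$t=\LL^{-d-s}$, and let $\varepsilon$ tend to $0$.

\state{Theorem} \textsl{In both cases of Theorem 1.4, the rational function
$b_S(s)Z_{\mathrm{top},S}(s)$ has no poles smaller than $-\theta$. Here
$S=\{a\}$ in case (a), while $S=V\setminus\Sigma$ and $\theta=(d-2)/2$ in
case (b).}

\pf Finitely many factors $1-\LL^{dN-\nu}t^N$ with the same ratio divide a
single factor with that ratio. So we can write $Z_S(t)$ as a polynomial
divided by one product $\prod_i(1-\LL^{dN_i-\nu_i}t^{N_i})$, for which
$\prod_{\nu_i/N_i>\theta}(s+\nu_i/N_i)$ divides $b_S(s)$. After the
substitution above, the Taylor coefficients in $\varepsilon$ of the
numerator are polynomials in $s$. The leading coefficient of the denominator
is $\prod_i(N_is+\nu_i)$. Hence
$Z_{\mathrm{top},S}(s)\prod_i(N_is+\nu_i)$ is a polynomial. $\qquad\Box$

\para{6.2} We end with an example which shows that the poles of Corollary
1.4 occur at points of arbitrarily high multiplicity. Let $d\geq5$ be odd,
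and let $m\geq4$ and $j\geq1$. Take a form $P$ of degree $m$ in $d$
variables whose projective hypersurface has one node and no other
singularities. Take a linear form $\ell$ which does not vanish at the node,
and put $f=P+\ell^{m+2j}$.

After blowing up the origin, the total transform has normal crossings except
at one point, where $f=v^m(Q(y)+v^{2j})$. Subdivision at this point gives
the ratio
\[
\beta=\frac{d+(d-1)j}{m+2j}.
\]
The projective quadric $Q=0$ has Euler characteristic $d-1$, and the affine
quadric $Q=-1$ has Euler characteristic $0$. So this point contributes
\[
\frac{1}{(m+2j)s+d+(d-1)j}\left(1+\frac{(d-1)j}{(ms+d)(s+1)}\right)
\]
to $Z_{\mathrm{top},\{0\}}(s)$. The other points contribute only poles at
$-d/m$ and $-1$. If $\beta>(d-2)/2$, the expression in brackets is positive
at $s=-\beta$, so $-\beta$ is a pole. As $m$ and $j$ vary, these poles are
dense in the interval $[-(d-1)/2,-(d-2)/2]$.

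\end{document}
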